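\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
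\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Verma modules over simple linearly compact Lie superalgebras.]
{Degenerate Verma modules and degrees of morphisms over simple linearly compact Lie superalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple infinite-dimensional linearly compact Lie superalgebra with a principal grading, including $E(5,10)$ and the other exceptional ones, we show that a single two-sided ideal of $U(\fg_0)$ controls the degeneracy of (generalized) Verma modules. We use this ideal to list, for all ten series, the degenerate Verma modules induced from irreducible highest weight modules of finite or infinite dimension. We also bound the degree of a morphism from a Verma module to a tensor product of $s$ Verma modules in terms of the algebra and $s$ alone. This is the superanalogue of Kirillov's boundedness theorem, conjectured for the series by Grozman, Leites and Shchepochkina.
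\end{abstract}
\maketitle

\section{Introduction.}

The simple infinite-dimensional linearly compact Lie superalgebras form ten series and five exceptions \cite{K}. Their representation theory starts from two questions that go back to Rudakov \cite{R1}: which Verma modules are degenerate, and which morphisms exist between them? For $E(5,10)$ a list of degenerate modules was conjectured in \cite{KR}. Rudakov \cite{R2} constructed morphisms of degrees up to $5$ and conjectured that higher degrees do not occur. Brilli \cite{Br} bounded the degree by $12$. Cantarini, Caselli and Kac \cite{CCK1} confirmed the list and found the last morphisms, of degrees $7$ and $11$. For finite-dimensional inducing modules all five exceptions have now been treated, each by a separate computation (see \cite{CCK2,CCK3}).

Here we study all these algebras by one method, and obtain three results.

First, there is an ideal $J\subset U(\fg_0)$ such that, up to a twist by a character and one exceptional module, $M(V)$ is degenerate exactly when $JV=0$ (Theorem~\ref{th:crit}). Here $V$ is any irreducible $\fg_0$-module. The same ideal decides the irreducibility of the tensor modules built from any simple module over the Weyl superalgebra.

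Second, the degree of a morphism $M(V)\to M(V_1)\otimes\dots\otimes M(V_s)$ has a bound independent of the modules $V$ and $V_i$ (Theorem~\ref{th:bound}). Dually, $s$-linear invariant differential operators have bounded order. For the Lie algebra $W_n$ this is due to Kirillov. Its extension to the series of superalgebras was conjectured in \cite[\S1.3]{GLS}. Our proof covers the five exceptions as well.

Third, we list the degenerate Verma modules induced from irreducible highest weight modules over the principal subalgebra, for all ten series (Theorem~\ref{th:list}). Together with the work on the exceptions, this answers the first question, for the principal subalgebra and finite-dimensional $V$, for every algebra in Kac's classification.

Parts of the list are known. Singular vectors were computed by Bernstein and Leites for $W(m,n)$ \cite{BL}, by Shmelev for the Hamiltonian series \cite{Sh}, by Leites for the contact series, and by Kochetkov for odd Hamiltonian and odd contact series \cite{Ko}. This work, including results for infinite-dimensional $V$, is surveyed in \cite{GLS}. The algebras with one even variable are treated in \cite{BKLR,BKL}. Where our list overlaps with these results, only the proof is new. We know of no earlier treatment that includes $SKO(n,n+1;\beta)$ for all $n$ and $\beta$, or the two series of filtered deformations.

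The use of quadratic elements of $U(L)$ to obtain conditions on $V$ goes back to \cite{R1}. For tensor modules over Lie algebras it appears in \cite{LLZ,HL,RP}. The fields and products of Section~\ref{sec:3} are a form of the pseudoalgebra operations of \cite{BDK}. The new point is that the conditions obtained from all products of fields are sufficient as well as necessary.

\section{Verma modules.}\label{sec:2}

We follow the notation of \cite{R2}. Let $L=\oplus_{j\ge -d}\,\fg_j$ be an infinite-dimensional complex Lie superalgebra with $\dim\fg_j<\infty$. Put
\[
L_-=\oplus_{j<0}\,\fg_j,\qquad L_+=\oplus_{j>0}\,\fg_j,\qquad L_0=\fg_0+L_+ .
\]
We assume that $L$ has no proper non-zero graded ideals and that the even part of $L_-$ is non-zero. The linearly compact completion of $L$ has the same Verma modules as $L$, with the same submodules.

For a $\fg_0$-module $V$ of any dimension let $M(V)=U(L)\otimes_{U(L_0)}V$, where $L_+V=0$. We grade $M(V)$ by non-negative integers, with $V$ in degree $0$. For irreducible $V$ we call $M(V)$ \emph{degenerate} if it is reducible. A vector killed by $L_+$ is \emph{singular}. A morphism from $M(V)$ to a graded module has \emph{degree} $k$ if it sends $V$ to vectors of degree $k$. These vectors are singular.

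To avoid signs we extend scalars by a Grassmann algebra and write formulas for even arguments only. A linear map is determined by its values on such arguments. An odd linear map anticommutes with odd scalars.

Let $N$ be the unipotent supergroup with Lie superalgebra $L_-$ and unit $o$. Let $\cO=\oplus_{j\ge0}\cO_j$ be its graded algebra of polynomial functions and $\fm$ the ideal of $o$. Since $N$ has an even coordinate, $\cO=L_-\cO$. Denote by $\cD$ the simple superalgebra of differential operators on $N$, and by $D\simeq U(L_-)$ the subalgebra of left invariant operators. Thus $\cD=\cO\otimes D$. An element of $D$ has \emph{order} $k$ if it lowers degrees by $k$. We extend this grading to $D\otimes U(\fg_0)$, placing $U(\fg_0)$ in order $0$, and write $\varepsilon$ for the projection onto order $0$.

The action of $L$ on the graded coinduced modules $\cO\otimes V$ comes from a homomorphism
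\[
\pi:U(L)\to\cD\otimes U(\fg_0),\qquad \pi(a)=\hat a+\gamma_a\quad(a\in L).
\]
Here $\hat a$ is a vector field, and $\gamma_a\in\cO_j\otimes\fg_0$ for $a\in\fg_j$. For $a\in L_-$ the $\hat a$ are the right invariant vector fields and $\gamma_a=0$. For $a\in\fg_0$ we have $\gamma_a=a$. We identify $L$ with $\pi(L)$ and put $\cU=\pi(U(L))$.

For every $\cD$-module $P$ the space $P\otimes V$ is now an $L$-module, called a tensor module. Take $P_0=\cD/\cD\fm$. Its generator $\delta$ generates it freely over $D$, and also over $U(L_-)$. For $a\in\fg_0$ we have $\hat a\delta=-b(a)\delta$, where $b(a)=\dv\hat a$ is a character of $\fg_0$. Therefore
\begin{equation}\label{eq:M}
\cM(V):=P_0\otimes V\simeq M(V\otimes\CC_{-b}).
\end{equation}
We shall write Verma modules in this form.

\begin{Lemma}\label{le:div}
$\dv\hat a=b(\gamma_a)$ for all $a\in L$.
\end{Lemma}

\begin{proof}
The difference of the two sides is an $L_-$-map $L\to\cO$ that preserves degrees and vanishes in degrees $\le0$. Only constants are $L_-$-invariant, so it vanishes by induction on the degree.
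\end{proof}

\section{Fields and the criterion of degeneracy.}\label{sec:3}

\begin{Definition}
A \emph{field of order $k$} is a map $\Phi:\cO\to\cD\otimes U(\fg_0)$ given in the form
\begin{equation}\label{eq:field}
\Phi(f)=\sum_i P_i\circ f\circ Q_i,\qquad P_i,Q_i\in D\otimes U(\fg_0),\quad \ord P_i+\ord Q_i=k .
\end{equation}
We put $\ell(\Phi)=\sum P_i\,\varepsilon(Q_i)$ and $\rho(\Phi)=\sum\varepsilon(P_i)\,Q_i$.
\end{Definition}

In the module $\cO\otimes V$ we have
\begin{equation}\label{eq:ell}
\Phi(f)(1\otimes v)=\ell(\Phi)(f\otimes v).
\end{equation}
By the Leibniz rule, fields are the same as maps of the form
\begin{equation}\label{eq:field2}
\Phi(f)=\sum_i R_i(f)\,Q_i,\qquad R_i\in D,\quad \ord R_i+\ord Q_i=k.
\end{equation}
These are exactly the homogeneous $L_-$-maps $\cO\to\cD\otimes U(\fg_0)$. Indeed, $L_-$ acts on $\cO\otimes D\otimes U(\fg_0)$ through the first factor, and the homogeneous $L_-$-endomorphisms of $\cO$ lie in $D$.

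Let $\cF$ be the set of fields with values in $\cU$, and let
\[
J=\{u\in U(\fg_0)\mid \cO u\subset\cU\}.
\]
The fields of order $0$ in $\cF$ are the maps $f\mapsto fu$ with $u\in J$.

For $h\in\cO$ and $R\in D$ with coproduct $\sum R'\otimes R''$ put $h\hk R=\sum (R'h)(o)\,R''$. We extend this operation $U(\fg_0)$-linearly.

\begin{Lemma}\label{le:prod}
Let $\Phi(f)=\sum P_ifQ_i$ and $\Psi(f)=\sum P'_jfQ'_j$ be fields in $\cF$ of orders $k$ and $k'$.

$(a)$ For homogeneous $h\in\cO$ the field
\[
(\Phi\circ_h\Psi)(f)=\sum P_i\circ\bigl(h\hk(Q_iP'_j)\bigr)\circ f\circ Q'_j ,
\]
of order $k+k'-\deg h$, belongs to $\cF$.

$(b)$ $\Phi(f)\,\ell(\Psi)\in\sum_{\Psi'\in\cF}\ell(\Psi')\,\cO$ for all $f$.

$(c)$ $\rho(\Phi)\,\ell(\Psi)\in D\otimes J$.
\end{Lemma}

\begin{proof}
Write $h(x^{-1}y)f(y)=\sum f'(x)f''(y)$ on $N\times N$. Left invariance and the Leibniz rule give
\begin{equation}\label{eq:hook}
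\sum f'\circ R\circ f''=(h\hk R)\circ f\qquad(R\in D).
\end{equation}
Hence $(\Phi\circ_h\Psi)(f)=\sum\Phi(f')\Psi(f'')\in\cU$, which is $(a)$.

Any polynomial on $N\times N$ is a polynomial in $x^{-1}y$ and $y$. In particular $f(x)=\sum h_\alpha(x^{-1}y)f_\alpha(y)$. Then \eqref{eq:hook} gives $\Phi(f)\ell(\Psi)=\sum\ell(\Phi\circ_{h_\alpha}\Psi)f_\alpha$, which is $(b)$.

If $\deg h=k+k'$, then $(\Phi\circ_h\Psi)(f)=fu$ with $u=h\hk(\rho(\Phi)\ell(\Psi))$, so $u\in J$. The pairing of $\cO_{k+k'}$ with the elements of $D$ of order $k+k'$ is perfect, and $(c)$ follows.
\end{proof}

\begin{Definition}
The grading of $L$ is \emph{regular} if there is a non-zero field with values in $L$.
\end{Definition}

\begin{Proposition}\label{pr:reg}
$(a)$ If the grading is regular, then $L$ is spanned by the values of $L$-valued fields.

$(b)$ The principal gradings of the five exceptional superalgebras and of the eight graded series are regular.
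\end{Proposition}

\begin{proof}
$(a)$ Any $a\in L$ lies in a finite-dimensional graded $L_-$-submodule $Z$. If $\Phi$ is an $L$-valued field, then $a\otimes f\mapsto[a,\Phi(f)]$ is an $L_-$-map $Z\otimes\cO\to L$. By the tensor identity $Z\otimes\cO$ is a direct sum of shifted copies of $\cO$. So the span in question is a non-zero graded ideal.

$(b)$ For the series we write the fields down in Section~\ref{sec:5}. In an exceptional superalgebra the even part $\mathfrak n$ of $L_-$ is spanned by the constant vector fields of a graded subalgebra $W_1$, $W_3$, $W_4$ or $S_5$ (see \cite{K,CK}). So there is a non-zero homogeneous $\mathfrak n$-map $\CC[x]\to L$, namely $f\mapsto f\p_1$ or $f\mapsto(\p_1f)\p_2-(\p_2f)\p_1$. It extends to the $L_-$-module induced from $\CC[x]$. Induction and coinduction from the even part differ only by the top exterior power of the odd part \cite{BF}, on which $\mathfrak n$ acts trivially. Thus the induced module is $\cO$, up to shifts of degree and parity.
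\end{proof}

\begin{Theorem}\label{th:crit}
Let the grading of $L$ be regular.

$(a)$ $J$ is a two-sided ideal of $U(\fg_0)$, and $\cD\otimes J\subset\cU$.

$(b)$ For any $\fg_0$-module $V$ the space $R(V)=\sum_{\Psi\in\cF}\ell(\Psi)\cM(V)$ is a graded submodule of $\cM(V)$. Its component of degree $0$ is $\delta\otimes JV$.

$(c)$ Let $V$ be irreducible and let $P$ be a simple $\cD$-module. If $JV\ne0$, then $P\otimes V$ is irreducible. If $JV=0$ and $V\ne\CC,\CC_b$, then $P\otimes V$ is reducible.

$(d)$ For irreducible $V\neq\CC$ the module $\cM(V)$ is degenerate if and only if $JV=0$.
\end{Theorem}

\begin{proof}
$(a)$ The space $\cO\,\cU$ is a subalgebra, because $[L,\cO]\subset\cO$. It contains $\cO$ and $L_-$, hence $\cD$, hence $\pi(a)-\hat a$ for $a\in\fg_0$. So $\cO\,\cU=\cD\otimes U(\fg_0)$. For $u\in J$ we get $\cD\otimes uU(\fg_0)=u\,\cO\,\cU\subset\cU$. Thus $J$ is a right ideal and $\cD\otimes J\subset\cU$. Finally $\cO\,au=(\pi(a)-\hat a)\,\cO u\subset\cU$ for $a\in\fg_0$.

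$(b)$ By Proposition~\ref{pr:reg}$(a)$ and Lemma~\ref{le:prod}$(b)$, the space $R=\sum\ell(\Psi)(P\otimes V)$ is a submodule for every $P$. When $P=P_0$, the operator $\ell(\Psi)$ raises degrees by the order of $\Psi$. So only fields of order $0$ contribute to degree $0$.

$(c)$ We have $\End_\cD P=\CC$, so $P\otimes V$ is irreducible over $\cD\otimes U(\fg_0)$ by the density theorem. If $JV\ne0$, the ideal $\cD\otimes J$ acts non-trivially and therefore irreducibly. By $(a)$ so does $\cU$.

Let $JV=0$. Note that $D\otimes\End V$ acts faithfully on $P\otimes V$. If $R=0$, then all $\ell(\Psi)$ vanish in $D\otimes\End V$. By \eqref{eq:ell} $L$ then kills $1\otimes V$, so $V=\CC$. If $R=P\otimes V$, then all $\rho(\Phi)$ vanish in $D\otimes\End V$ by Lemma~\ref{le:prod}$(c)$. By \eqref{eq:field} $L$ then maps $\cM(V)$ into its part of positive degree. So $\fg_0$ kills $\delta\otimes V$ and $V=\CC_b$.

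$(d)$ This follows from $(c)$, since $\cM(\CC_b)=M(\CC)$ has a trivial quotient.
\end{proof}

Note that $J$ always kills the trivial module $\CC$, because the $L$-module $\cO$ is reducible.

For $E(5,10)$ we have $\fg_0=s\ell_5$ and $b=0$. By \cite{CCK1}, the finite-dimensional irreducible $V$ with degenerate $M(V)$ are
\begin{equation}\label{eq:KR}
F(m,n,0,0),\qquad F(m,0,0,n),\qquad F(0,0,m,n)\qquad(m,n\in\mathbb Z_{\ge0}),
\end{equation}
where $F(\mu)$ is the irreducible module with highest weight $\mu$.

\begin{Corollary}\label{co:E}
Let $L=E(5,10)$.

$(a)$ Let $V\ne\CC$ be finite-dimensional and irreducible, and let $P$ be a simple $\cD$-module. Then $P\otimes V$ is reducible if and only if $V$ is in the list \eqref{eq:KR}.

$(b)$ If an irreducible $V$ is killed by the common annihilator of the modules \eqref{eq:KR}, then $M(V)$ is degenerate. This applies to the modules \eqref{eq:KR} with arbitrary $m,n\in\CC$.
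\end{Corollary}

\begin{proof}
Only the last sentence needs an argument. An ideal kills $F(\mu)$ if and only if its part of weight zero kills the highest weight vector. This condition on $\mu$ is Zariski closed.
\end{proof}

\section{Degrees of morphisms.}\label{sec:4}

\begin{Theorem}\label{th:bound}
Let the grading of $L$ be regular and let $s\ge1$. There is a constant $c(L,s)$ such that, for all $\fg_0$-modules $V_1,\dots,V_s$, every singular vector in $M(V_1)\otimes\dots\otimes M(V_s)$ has degree at most $c(L,s)$. In particular this bounds the degree of every non-zero morphism $M(V)\to M(V_1)\otimes\dots\otimes M(V_s)$.
\end{Theorem}

\begin{proof}
By \eqref{eq:M} we may consider a singular vector $w\in P_0^{\otimes s}\otimes V_1\otimes\dots\otimes V_s$. We show that $w$ satisfies a holonomic system of scalar equations that does not depend on the $V_i$.

Let $N_0$ be the even subgroup of $N$ and $\mathfrak n$ its Lie algebra. Write $N=N_0\times N_1$ with $N_1$ purely odd, so that left translations by $N_0$ act on the first factor only. By Proposition~\ref{pr:reg} there is $k$ such that each $a\in\mathfrak n$ is a sum $\sum_\alpha\Phi_\alpha(f_\alpha)$, where the $\Phi_\alpha$ are $L$-valued fields of order at most $k$. Put $a[g]=\sum_\alpha\Phi_\alpha(gf_\alpha)$. Then $a[1]=a$, and $a[g]\in L_+$ for $g\in\fm^{k+1}$.

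Let $(x_1,\dots,x_s;x)$ be a point of $N^s\times N$, and put $x_0=o$. For $0\le i\le s$ let $\fa_i\subset\cO^{\otimes s}\otimes\cO$ be the ideal of the locus $x=x_i$. Fix a non-empty set $I\subset\{1,\dots,s\}$ and let $I'$ be its complement in $\{0,\dots,s\}$. Let $Z_I\subset N_0^s$ be the locus where $x_i=x_j$ for some $i\in I$, $j\in I'$. Take $\varphi\in\CC[N_0^s]$ vanishing on $Z_I$. By the Nullstellensatz, for some $e$,
\[
\varphi^{e}=G'+G,\qquad G'\in\prod_{i\in I}\fa_i^{k+1},\qquad G\in\prod_{j\in I'}\fa_j^{k+1}.
\]
Since $0\in I'$, we have $G=\sum\varphi_\beta\otimes g_\beta$ with $g_\beta\in\fm^{k+1}$. So $w$ is killed by
\[
\sum_{i=1}^s\sum_\beta\varphi_\beta\; a[g_\beta]^{(i)},
\]
where the superscript denotes the action on the $i$-th factor. By \eqref{eq:field2} the $i$-th summand depends only on $G$ modulo $\fa_i^{k+1}$. It is therefore $\varphi^e\hat a^{(i)}$ for $i\in I$, and zero otherwise. We conclude that
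\begin{equation}\label{eq:hol}
\varphi^{e}\sum_{i\in I}\hat a^{(i)}\,w=0\qquad(a\in\mathfrak n).
\end{equation}

These operators, for all $I$ and $\varphi$, generate a left ideal $\mathcal I$ in the ordinary Weyl algebra $\mathcal A$ of the affine space $N_0^s$. This ideal does not depend on the $V_i$.

Stratify $N_0^s$ by the partition of $\{0,\dots,s\}$ into classes of coinciding points. A stratum does not meet $Z_I$ when $I$ is one of its classes with $0\notin I$. The vector fields $\sum_{i\in I}\hat a^{(i)}$ for these classes span the tangent spaces of the stratum. So the characteristic variety of $\mathcal A/\mathcal I$ lies in the union of the conormal bundles of the strata. Hence $\mathcal A/\mathcal I$ is holonomic, and so has finite length \cite[Ch.~3]{HTT}.

Let $P'$ be the $\mathcal A$-module of delta functions at the origin. It is simple and $\End_{\mathcal A}P'=\CC$. So the space $\Hom_{\mathcal A}(\mathcal A/\mathcal I,P')$ of vectors in $P'$ killed by $\mathcal I$ is finite-dimensional. Now $P_0^{\otimes s}=P'\otimes\Lambda$, where $\Lambda$ is a finite-dimensional graded space coming from the odd variables. By \eqref{eq:hol} all $P'$-components of $w$ lie in this fixed finite-dimensional subspace of $P'$. The bound follows.
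\end{proof}

In particular, for finite-dimensional $V_i$ the singular vectors form a space of dimension at most $c'(L,s)\prod\dim V_i$. Some hypothesis on the grading is needed: for certain non-principal gradings of exceptional superalgebras the degrees are unbounded already for $s=1$ \cite{GLS}. For $s=1$ the bound can be made explicit.

\begin{Proposition}\label{pr:s1}
Suppose that a non-zero even $a\in L_-$ is a value of an $L$-valued field $\Phi$ of order $k$. Then singular vectors in Verma modules have degree at most $k$.
\end{Proposition}

\begin{proof}
Write \eqref{eq:field} with linearly independent $P_i\in D$. Let $w\ne0$ be homogeneous of degree $>k$. Since $aw\ne0$, not all $Q_iw$ vanish. Let $j>k$ be the largest degree of a non-zero $Q_iw$. For a suitable $f\in\cO_j$ the vectors $fQ_iw$ lie in $\delta\otimes V$ and are not all zero. Then $\Phi(f)w\ne0$, while $\Phi(f)\in L_+$.
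\end{proof}

\section{Lie superalgebras of the ten series.}\label{sec:5}

We recall the series and their principal gradings \cite{K,CK}. Up to isomorphism they are exhausted by
\begin{gather*}
W(m,n),\ H(2m,n)\ (m\ge1),\quad S(m,n)\ (m\ge2,\text{ or }m=1,\ n\ge2),\quad K(2m+1,n),\\
HO(n,n),\ KO(n,n+1)\ (n\ge2),\quad SHO(n,n)\ (n\ge3),\\
SKO(n,n+1;\beta)\ (n\ge2,\ (n,\beta)\ne(2,0)),\\
SHO^\sim(n,n)\ (n\ge4\text{ even}),\quad SKO^\sim(n,n+1)\ (n\ge3\text{ odd}).
\end{gather*}
All coordinates have degree $1$, except for one coordinate $t$ of degree $2$ in the \emph{contact} series $K$, $KO$, $SKO$. It is even for $K$ and odd otherwise. We write $\bar i$ for the parity of $x_i$.

\smallskip
\emph{Series $W$ and $S$.} The coordinates are $x_1,\dots,x_l$, where $l=m+n$ and the first $m$ are even. The algebra $W$ consists of all vector fields, and $S$ is the derived algebra of the algebra of divergenceless ones. The positive root vectors of $\fg_0$ are $E_{ij}=x_i\p_j$, $i<j$. Put $h_i=E_{ii}$.

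\smallskip
\emph{Series $H$ and $K$.} The coordinates of degree $1$ are ordered as $x_1,\dots,x_l,x_0,x_{-l},\dots,x_{-1}$, where $x_0$ is present only for odd $n$. The even ones are $x_{\pm1},\dots,x_{\pm m}$. The Poisson bracket $\{\,,\}$ pairs $x_i$ with $x_{-i}$. We take the Borel subalgebra of $\fg_0$ that is upper triangular in this order, and put $h_i=x_i\p_i-x_{-i}\p_{-i}$.

\smallskip
\emph{Series $HO$ and $KO$.} The coordinates of degree $1$ are even $x_1,\dots,x_n$ and odd $\theta_1,\dots,\theta_n$. The bracket is $\{f,\cdot\}=\sum\bigl((\p_{x_i}f)\p_{\theta_i}+(\p_{\theta_i}f)\p_{x_i}\bigr)$. Quadratic Hamiltonians span the periplectic superalgebra $\mathfrak p(n)$, with spanning set
\[
A_{ij}=x_i\p_{\theta_j}+x_j\p_{\theta_i},\quad
E_{ij}=x_i\p_{x_j}-\theta_j\p_{\theta_i},\quad
B_{ij}=\theta_i\p_{x_j}-\theta_j\p_{x_i}.
\]
The $E_{ij}$ span $g\ell_n$. The $A$'s anticommute with each other, and so do the $B$'s. For distinct $i,j,k$,
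\begin{equation}\label{eq:pn}
[A_{ij},B_{ik}]=E_{jk},\quad [A_{ij},B_{ij}]=E_{jj}-E_{ii},\quad [A_{ii},B_{ij}]=2E_{ij},\quad [E_{ij},B_{ik}]=-B_{jk}.
\end{equation}
The positive root vectors are all the $A_{ij}$ and the $E_{ij}$ with $i<j$. Put $h_i=E_{ii}$.

\smallskip
In the last four series let $X(f)\in L$ be the element with Hamiltonian $f$. The map $X$ is a field of order $2$, odd for $HO$ and $KO$. Its vector field part is $\{f,\cdot\}$ for $H$ and $HO$. For $K$ and $KO$ it is
\[
\hat X(f)=\{f,\cdot\}+(\p_tf)\,\cE\pm(2f-\cE f)\,\p_t ,
\]
with $+$ for $K$ and $-$ for $KO$. Here $\cE$ is the Euler operator in the coordinates of degree $1$. In these two series $\fg_0$ is the direct sum of the span of the quadratic Hamiltonians and of the grading element $C=X(t)$. The $C$-component of $\gamma_{X(f)}$ is $(\p_tf)\,C$.

\smallskip
\emph{Series $SHO$ and $SKO$.} Put $\Delta=\sum\p_{x_i}\p_{\theta_i}$ and $\Delta_\kappa=\Delta+(\cE-\kappa)\p_t$. The operator $\Delta_\kappa$ supercommutes with the vector fields $\p_{\theta_i}-x_i\p_t$ and $\p_{x_i}+\theta_i\p_t$, which generate $L_-$. So it lies in $D$. The Leibniz rule gives
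\begin{equation}\label{eq:BV}
\Delta_{\kappa-2}\,\Delta_\kappa=0,\qquad
\hat X(f)+\Delta_\kappa(f)=\Delta_\kappa\circ f-f\circ\Delta_{\kappa-2}.
\end{equation}
The algebras $SHO\subset HO$ and $SKO\subset KO$ are the derived algebras of the subalgebras given by $\Delta f=0$ and by $\Delta_{n\beta}f=0$. For $SHO$ we have $\fg_0=[\mathfrak p(n),\mathfrak p(n)]$. For $SKO$ one adds to this the element $C+\beta\sum h_i$.

\smallskip
\emph{Series $SHO^\sim$ and $SKO^\sim$.} These are non-graded subalgebras of $HO$ and $KO$, with the induced filtration. The associated graded algebras contain $SHO(n,n)$ and $SKO(n,n+1;\frac{n+2}{n})$ respectively, and coincide with them in degrees $\le0$ \cite[\S3]{CK}. Verma modules are induced from the term $L_0$ of the filtration, acting through its quotient $\fg_0$. We keep the notation $\cM(V)=M(V\otimes\CC_{-b})$.

\medskip
Since $\cO=L_-\cO$, a field with values in an algebra containing $L_-$ has values in its derived algebra. So, besides $X$, we have the following $L$-valued fields, where $\p$ is a constant vector field:
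\[
W:\ f\p;\qquad S:\ (\p_1f)\p-(\p f)\p_1;\qquad SHO,\ SKO:\ Y(f)=X(\nabla f).
\]
Here $\nabla=\Delta$ for $SHO$ and $\nabla=\Delta_{n\beta+2}$ for $SKO$. This completes the proof of Proposition~\ref{pr:reg}. By Proposition~\ref{pr:s1}, morphisms of Verma modules have degree at most $1$ for $W$, at most $2$ for $S,H,K,HO,KO$, and at most $4$ for $SHO,SKO$.

Let $p,q,\xi,\eta$ denote generic even linear combinations of the coordinates of degree $1$. Their coefficients are indeterminates. On functions independent of $t$ the algebra $D$ acts by operators with constant coefficients. So every field has a polynomial \emph{symbol} $K_\Phi(q,p)$ with values in $U(\fg_0)$, defined by
\[
\Phi(e^{q-p})(e^p\otimes v)=e^q\otimes K_\Phi(q,p)v .
\]
The symbol of $f\mapsto f\p$ is $\p(p)+(q-p)\p$, where $(q-p)\p\in\fg_0$. Put $\omega(\xi,\eta)=\{\xi,\eta\}$, and let $r(\xi)\in\fg_0$ have Hamiltonian $\xi^2/2$. A contact field with $\p_tf=0$ acts on sections independent of $t$ as the Hamiltonian field of $f$ does. Hence in all four series the symbol of $X$ is
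\begin{equation}\label{eq:K}
K(q,p)=\omega(q-p,p)+r(q-p).
\end{equation}
In the odd series $\omega$ is odd and symmetric. Put $\nu(\xi)=\frac12\omega(\xi,\xi)$. Then $\nabla e^\xi=\nu(\xi)e^\xi$, so the symbol of $Y$ is $-\nu(q-p)K(q,p)$.

\begin{Lemma}\label{le:loop}
For $\Phi_1,\dots,\Phi_s\in\cF$ all coefficients of the polynomial
\[
K_{\Phi_1}(0,q_1)\,K_{\Phi_2}(q_1,q_2)\cdots K_{\Phi_s}(q_{s-1},0)
\]
belong to $J$.
\end{Lemma}

\begin{proof}
For $h$ independent of $t$, the operation $R\mapsto h\hk R$ differentiates the symbol of $R$. So the Taylor coefficients of $K_\Phi(q,q')K_\Psi(q',p)$ at $q'=q$ are symbols of fields $\Phi\circ_h\Psi\in\cF$. Put $q=0$ and use induction on $s$. Each coefficient of our polynomial then has the form $K_\Psi(0,0)$ with $\Psi\in\cF$. This is zero if $\Psi$ has positive order, and lies in $J$ if $\Psi$ has order $0$.
\end{proof}

We call this polynomial the \emph{loop} of $\Phi_1,\dots,\Phi_s$.

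\section{Degenerate Verma modules.}\label{sec:6}

We write a weight as $\la=(\la_1,\la_2,\dots)$, where $(-1)^{\bar i}\la_i$ is its value on $h_i$. We put $|\la|=\sum(-1)^{\bar i}\la_i$. For $K$ and $KO$ we write $(\la;c)$, where $c$ is the value on $C$. Exponents denote repeated entries. The character $b$ is $(1^l)$ for $W$, zero for $H$, $(0;2m+2-n)$ for $K$, and $(2^n;-2)$ for $KO$. For the other series it is obtained by restriction from $W$ or $KO$.

Call $\la$ a \emph{chain} if
\begin{equation}\label{eq:chain}
(\la_j-1)\la_k=0\quad\text{for all $j<k$, and for $j=k$ when $x_j$ is even.}
\end{equation}
Thus $\la=(1,\dots,1,a,0,\dots,0)$. The entry $a$ is $0$ or $1$ if its coordinate is even, and is any complex number if its coordinate is odd. Define a set of weights $\cS(L)$ as follows.
\begin{itemize}
\item For $W$ and $H$ it consists of all chains.
\item For $K(2m+1,n)$ it consists of $(\la;|\la|)$ and $(\la;2m+2-n-|\la|)$, where $\la$ is a chain.
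\item For $KO(n,n+1)$ it consists of
\begin{subequations}
\begin{align}
&(1^k,0^{n-k};\,k), && 0\le k<n,\label{eq:a}\\
&(\la;\,2n-2-|\la|), && \la=(1^{i-1},a,2^{n-i}),\ 1\le i\le n,\ a\in\CC,\label{eq:b}\\
&(1^n;\,c), && c\in\CC.\label{eq:c}
\end{align}
\end{subequations}
\item For $S$ it consists of the restrictions of the weights in $\cS(W)$. For $HO$, $SHO$, $SKO$, $SHO^\sim$ and $SKO^\sim$ it consists of the restrictions of the weights in $\cS(KO)$.
\end{itemize}

\begin{Theorem}\label{th:list}
Let $L$ belong to one of the ten series, and let $V$ be the irreducible $\fg_0$-module with highest weight $\mu$. The Verma module $M(V\otimes\CC_{-b})$ is degenerate if and only if $\mu\in\cS(L)$, with one exception: it is irreducible when $\mu=0$ and $L$ is $W$, $HO$, $KO$, or $K(2m+1,n)$ with $n\ne2m+2$.
\end{Theorem}

\begin{remark}
Every finite-dimensional irreducible $\fg_0$-module has a highest weight. Moreover, by Theorem~\ref{th:crit} degeneracy depends only on the annihilator of $V$. For a classical simple Lie superalgebra every primitive ideal is the annihilator of an irreducible highest weight module \cite{M}. So whenever $\fg_0$ is classical simple up to a central summand, the theorem decides degeneracy for all irreducible $V$.
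\end{remark}

We first realize the weights in the list. The modules used are familiar: differential and pseudodifferential forms (see \cite{GLS}), Rumin's quotient of the de Rham complex \cite{Ru}, and semidensities with their odd Laplacian (compare \cite{Kh}).

\begin{Proposition}\label{pr:suff}
If $L$ is in a graded series and $\mu\in\cS(L)$, then $JV=0$.
\end{Proposition}

\begin{proof}
The ideal $J$ of a subalgebra with the same $L_-$ is contained in that of the whole algebra. So it suffices to treat $W,H,K,HO,KO$. For each weight we find a module that is killed by $J$ and has a non-zero highest weight vector of that weight.

Let $\Omega$ be the free supercommutative algebra on the differentials of the coordinates of degree $1$. Outside the series $W$, let $\varpi\in\Omega$ be the symplectic form. Put $\bar\Omega=\Omega/\varpi\Omega$ for $K$ and $KO$, and $\bar\Omega=\Omega$ otherwise. Then $\cO\otimes\bar\Omega$ is the de Rham complex, taken in the contact case modulo the contact form and its differential. The operator $d$ on it supercommutes with $\cU$.

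For $u\in J$ both $u$ and $u\xi$ lie in $\cU$, so $u\circ[d,\xi]=0$. Since $[d,\xi]$ is multiplication by $d\xi$, the element $u$ kills all forms of positive degree. It kills the constants too. Hence $J\bar\Omega=0$.

The action of $\fg_0$ on $\Omega$ comes from a homomorphism of $U(\fg_0)$ to the Weyl superalgebra $\cW$ of differential operators on $\Omega$. An operator whose image lies in an ideal of $\Omega$ has all its coefficients in that ideal. So $J$ maps into $\varpi\cW$ for $K$ and $KO$, and to zero for $W,H,HO$. Thus for every $\cW$-module $\Omega'$ the ideal $J$ kills $\Omega'/\varpi\Omega'$ in the first case and $\Omega'$ in the second. We take for $\Omega'$ tensor products of modules in one variable.

\emph{Series $W,H,K$.} Put $y_j=dx_j$. Let $\la$ be a chain with the entry $a$ in place $i$. Choose $\Omega'$ and $v\ne0$ so that
\[
y_jv=0\ \ (j\text{ before }i),\qquad y_i\p_{y_i}v=(-1)^{\bar i}a\,v,\qquad \p_{y_j}v=0\ \ (j\text{ after }i),
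\]
using polynomials in the variables after $i$. Then $y_j\p_{y_k}v=0$ whenever $j$ is before $k$. So $v$ is a highest weight vector of weight $\la$. For $K$ we have $Cv=|\la|v$. Also $v\notin\varpi\Omega'$, since each term of $\varpi$ contains a variable after $i$.

To get the second family for $K$, consider the anti-automorphism of $\cD\otimes U(\fg_0)$ that is the formal adjoint on $\cD$ and sends $a\in\fg_0$ to $b(a)-a$. By Lemma~\ref{le:div} it acts on $L$ as $-1$, so it preserves $J$. So does the automorphism of $L$ that exchanges $x_i$ with $\pm x_{-i}$. Passing to the dual module and applying this automorphism, we see that
\begin{equation}\label{eq:dual}
\text{the set of $(\la;c)$ with $JV=0$ is stable under }c\mapsto 2m+2-n-c .
\end{equation}

\emph{Series $HO,KO$.} The class of $dx_1\cdots dx_k$ in $\Omega/\varpi\Omega$ is a highest weight vector of weight \eqref{eq:a}.

Put $u_j=dx_j$ and $y_j=d\theta_j$, so that $\varpi=\sum u_jy_j$ and $\varpi^2=0$. Choose $\Omega'$ with $y_i$ invertible, and $v\ne0$ such that
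\[
u_jv=0\ \ (\text{all }j),\quad \p_{y_j}v=0\ \ (j<i),\quad y_i\p_{y_i}v=(1-a)v,\quad y_jv=0\ \ (j>i).
\]
Then $v$ is a highest weight vector of weight $\la=(1^{i-1},a,2^{n-i})$, and $Cv=(2n-|\la|)v$. Moreover $v=\varpi\,y_i^{-1}\p_{u_i}v$ lies in $\varpi\Omega'$. Multiplication by $\varpi$ maps $\Omega'/\varpi\Omega'$ onto $\varpi\Omega'$. It supercommutes with $\mathfrak p(n)$ and raises $C$ by $2$. This gives \eqref{eq:b}.

Finally let $L=KO$ and let $V$ be the character $(1^n;-\kappa)$. Then $\gamma_{X(f)}$ acts as $\Delta_\kappa(f)$, because both are left invariant operators of order $2$ in $f$ and they agree on $\cO_2$. By \eqref{eq:BV}, $\Delta_\kappa\cM(V)$ is a proper non-zero submodule. So $JV=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:list}]
The converse of Proposition~\ref{pr:suff} is proved in Propositions~\ref{pr:even} and~\ref{pr:odd} below. By Theorem~\ref{th:crit}$(d)$ it remains to treat $\mu=0$ and the two non-graded series.

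Let $\mu=0$, so that $\cM(V)=P_0$. If $b=0$, this module is $M(\CC)$ and is degenerate. For $SKO$ it is the restriction of the degenerate $KO$-module with $\mu=(1^n;-n\beta)$.

For $W$, and for $K$ with $b\ne0$, the map $\dv:\fg_j\to\cO_j$ is onto. (For $K$ use Lemma~\ref{le:div}.) If $w\in P_0$ has degree $j>0$ and $a\in\fg_j$, then integration by parts gives $\hat aw=-(\dv\hat a)w$. So a singular vector of degree $j$ is killed by $\cO_j$ and is zero. Hence $P_0$ is irreducible.

For $HO$ and $KO$, the product $K(q,\xi)K(\xi,p)$ acts on $V=\CC$ as $\omega(q-\xi,\xi)\,\omega(\xi-p,p)$. It is cubic in $\xi$, with leading part $-\omega(\xi,\xi)\omega(\xi,p)$. One coefficient of this part is a non-zero multiple of an even coordinate of $p$. So for a suitable cubic $h$ the field $X\circ_hX$ acts on $P_0$ as $f\mapsto f\circ\p$, where $\p\in D$ is a non-zero even vector field. As $\p$ is injective on $P_0$, every non-zero submodule contains $\delta$. Hence $P_0$ is irreducible.

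Now let $L$ be $SHO^\sim$ or $SKO^\sim$. The associated graded space of a proper non-zero submodule is a proper non-zero submodule of the Verma module over $SHO$ or $SKO$. So degeneracy implies $\mu\in\cS(L)$.

Conversely, any $\mu\in\cS(L)$ is the restriction of a non-zero weight in $\cS(HO)$ or $\cS(KO)$. Let $V'$ be the irreducible module with that highest weight. The vectors of $V'$ killed by all $A_{ij}$ form an irreducible $s\ell_n$-module. They generate $V'$ under the $B_{ij}$, and every non-zero subspace stable under the $A_{ij}$ contains one of them. So $V'$ restricts to the irreducible module $V$. By the Poincar\'e--Birkhoff--Witt theorem $\cM(V)$ is the restriction of $\cM(V')$, which is degenerate.
\end{proof}

\section{Series $W$, $S$, $H$ and $K$.}\label{sec:7}

In this section and the next, $V$ is an irreducible module with highest weight $\mu$ and highest weight vector $v$.

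\begin{Proposition}\label{pr:even}
If $L$ is $W$, $S$, $H$ or $K$ and $JV=0$, then $\mu\in\cS(L)$.
\end{Proposition}

\begin{proof}
Let $L$ be $W$ or $S$. Take the loops of two fields of the form $(\p_1f)\p-(\p f)\p_1$ with $\p x_1=0$, and put $q_1=x_1$. We get $E_{1j}E_{1k}\in J$ for all $j,k>1$. For $1<j<k$,
\[
E_{1j}E_{1k}E_{k1}E_{j1}v=(\la_1-\la_j)(\la_1-\la_k-1)v .
\]
For $j=k$ with $x_j$ even the same holds with a factor $2$. So $\la$ becomes a chain after adding the multiple of $b$ that makes $\la_1=1$. This settles $S$.

For $W$ the loops of $f\p_1$ and $f\p_j$ also give $(1-E_{11})E_{1j}\in J$ for all $j\ge1$. Applying these elements to $v$ and to $E_{j1}v$, we find $(1-\la_1)\la_1=0$ and $(1-\la_1)(\la_1-\la_j)=0$. So $\la_1=1$ or $\la=0$, and $\la$ is a chain.

Let $L$ be $H$ or $K$. By \eqref{eq:K} the loop of $X,X$ is $r(q)^2$, where $q=\sum q_ix_i$. For $0<j<k$ consider its coefficient of $q_jq_{-j}q_kq_{-k}$. This is a non-zero multiple of $h_jh_k$, plus products of opposite root vectors involving only the indices $\pm j,\pm k$. So it acts on $v$ as a non-zero multiple of $\la_j\la_k+\alpha\la_j+\alpha'\la_k$, with constants $\alpha,\alpha'$. By Proposition~\ref{pr:suff} this vanishes at $(\la_j,\la_k)=(1,0)$ and $(1,1)$. It is therefore $(\la_j-1)\la_k$. In the same way, for even $x_j$ the coefficient of $q_j^2q_{-j}^2$ gives $(\la_j-1)\la_j$. Thus $\la$ is a chain, which settles $H$.

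For $K$ we have $\ell(X)=C\p_t+\cdots$ and $\rho(X)=-C\p_t+\cdots$, where the omitted terms do not involve $C$. By Lemma~\ref{le:prod}$(c)$, $J$ contains $t^2\hk(\rho(X)\ell(X))$. This element is $-2C^2$ plus terms of lower degree in $C$. So for given $\la$ there are at most two values of $c$ with $JV=0$. One of them is $|\la|$, and their set is stable under the reflection \eqref{eq:dual}. The reflection has only one fixed point, so the set is $\{|\la|,\,2m+2-n-|\la|\}$.
\end{proof}

\section{Series $HO$, $SHO$, $KO$ and $SKO$.}\label{sec:8}

Each of these algebras has a field $Y$ with symbol $-\nu(q-p)K(q,p)$. We use loops of three fields, with $q_1=\xi+\eta$ and $q_2=\xi$. Write $\xi=a+\sum\theta_i\alpha_i$ and $\eta=a'+\sum\theta_i\alpha'_i$, where $a=\sum a_ix_i$ and $a'=\sum a'_ix_i$. Then $\nu(\xi)=\sum a_i\alpha_i$. Put
\[
\Pi=\nu(\xi+\eta)\,\nu(\eta)\,\nu(\xi)=\omega(\xi,\eta)\,\nu(\eta)\,\nu(\xi),\qquad A(a)=\tfrac12\sum a_ia_jA_{ij}.
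\]
The polynomial $\Pi$ is homogeneous of degree $3$ in the odd variables $\alpha_i,\alpha'_i$, and it is non-zero since $n\ge2$. Modulo the odd variables, $K(p+\xi,p)$ and $r(\xi)$ both reduce to $A(a)$. Multiplication by $\Pi$ is injective on polynomials in $a,a'$ with values in any vector space. So we can take the part of a loop that is cubic in the odd variables, and then cancel $\Pi$.

\begin{Lemma}\label{le:shape}
If $JV=0$, then up to adding a multiple of $(1^n)$ the weight $\la$ is $(1^k,0^{n-k})$ or $(1^{i-1},a,2^{n-i})$.
\end{Lemma}

\begin{proof}
For $n=2$ there is nothing to prove. The cubic part of the loop of $Y,Y,Y$ is $\pm\Pi\,A(a+a')A(a')A(a)$. So the coefficients of $A(a+a')A(a')A(a)$ lie in $J$. Let $i<j<k$ and put $a=x_j+t_1x_i$, $a'=x_k+t_2x_i$. The coefficient of $t_1t_2$ gives
\begin{equation}\label{eq:AAA}
A_{jk}A_{ik}A_{ij}+\tfrac14A_{ii}A_{kk}A_{jj}\in J .
\end{equation}

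Let $w\in V$ be a non-zero vector of weight $\zeta$, killed by all the $A$'s and by $E_{ij},E_{jk}$. Put $w_1=B_{jk}w$, $w_2=B_{ik}w_1$ and $w_3=B_{ij}w_2$. By \eqref{eq:pn}, the vectors $w_1$ and $w_2$ are killed by $E_{ij},E_{jk},A_{ii},A_{ij}$, and $w_1$ is killed by $A_{ik}$. Hence $A_{ii}w_3=0$ and
\[
A_{ij}w_3=(\zeta_j-\zeta_i)w_2,\qquad A_{ik}w_2=(\zeta_k-\zeta_i-1)w_1,\qquad A_{jk}w_1=(\zeta_k-\zeta_j)w .
\]
Applying \eqref{eq:AAA} to $w_3$ we obtain
\begin{equation}\label{eq:cubic}
(\zeta_i-\zeta_j)(\zeta_j-\zeta_k)(\zeta_i-\zeta_k+1)=0 .
\end{equation}

Cut $\la$ into maximal blocks of equal consecutive entries. We list their values up to a common shift. By \eqref{eq:cubic} for $w=v$, the value on a block exceeds by $1$ the value two blocks earlier. Four consecutive blocks would have values $0,a,1,a+1$ with $a\ne0$. Then the first, second and fourth would violate \eqref{eq:cubic}. So there are at most three blocks.

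Suppose that there are three, and that the middle one has more than one entry. Choose $i<j<k<l$ with values $0,a,a,1$, where $a\ne0,1$. The vectors $E_{lk}v$ and $E_{ji}v$ are non-zero. For $w=E_{lk}v$ and the triple $i,j,k$, equation \eqref{eq:cubic} gives $a=2$. For $w=E_{ji}v$ and the triple $j,k,l$ it gives $a=-1$. This is a contradiction.

Suppose that there are two blocks, each with more than one entry. Choose consecutive $i,j,k,l$ with values $a,a,0,0$, where $a\ne0$. As $V$ is irreducible, $E_{lk}v=0$. So \eqref{eq:cubic} applies to $w=E_{lj}v\ne0$ and the triple $i,j,k$, and gives $a=\pm1$.

All remaining shapes are among those in the statement.
\end{proof}

It remains to determine the possible twists by a character. For $HO$ let $\chi=(1^n)$. For $KO$ and $SKO$ let $\chi$ be $(0;1)$ and its restriction. Denote by $u\mapsto u(\sigma)$ the automorphism of $U(\fg_0)$ given by $a\mapsto a+\sigma\chi(a)$. Thus $u$ acts on $V\otimes\CC_{\sigma\chi}$ as $u(\sigma)$ acts on $V$.

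For $HO$, twisting adds $\sigma\nu(q-p)$ to $K(q,p)$ and leaves $Y$ unchanged.

For $KO$ and $SKO$ the symbols do not involve $C$, so we need Hamiltonians that depend on $t$. We compute in the module $\cM=\cM(U(\fg_0))$ over $KO$, which contains the corresponding module over $SKO$. Put $\Theta=\ell(X)$. Twisting replaces $X(f)$ by $X(f)+\sigma\p_t(f)$, and $\Theta$ by $\Theta+\sigma\p_t$.

Taking symbols identifies $\cM/\p_t\cM$ with the space of $U(\fg_0)$-valued polynomials $w(p)$. In degrees $0$ and $1$ this quotient coincides with $\cM$. On it $\Theta$ is multiplication by $r(p)$. The operators $e^\xi$ and $X(e^\xi)$ send $w(p)$ to $w(p-\xi)$ and to $K(p,p-\xi)w(p-\xi)$.

Let $\epsilon$ be an odd scalar and $y$ an even Hamiltonian with $\p_t(y)=\epsilon e^\xi$. Then $\p_tX(y)+X(y)\p_t=\epsilon X(e^\xi)$. Therefore, modulo $\p_t\cM$,
\begin{equation}\label{eq:twist}
\bigl(X(y)+\sigma\epsilon e^\xi\bigr)(\Theta+\sigma\p_t)\,w\equiv
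X(y)\Theta w+\sigma\epsilon\,\bigl(r(p-\xi)+K(p,p-\xi)\bigr)\,w(p-\xi).
\end{equation}

\begin{Lemma}\label{le:twist}
Let $L$ be $HO$ or $SKO$.

$(a)$ If some product $A_{ij}A_{kl}$ acts non-trivially on $V$, then $J$ kills $V\otimes\CC_{\sigma\chi}$ for at most one $\sigma$.

$(b)$ There is $u\in J$ with $u(\sigma)=\sigma^2(h_1-h_2)+$ lower powers of $\sigma$. For $SKO$ it depends polynomially on $\beta$.

$(c)$ For $HO$ there is $u\in J$ with $u(\sigma)=\sigma^3+$ lower powers of $\sigma$.
\end{Lemma}

\begin{proof}
Let $L=HO$. After twisting, the loops of $(Y,Y,X)$, $(Y,X,X)$ and $(X,X,X)$ have degrees $1$, $2$ and $3$ in $\sigma$. The cubic parts of their leading coefficients are
\[
\pm\Pi\,A(a+a')A(a'),\qquad \pm\Pi\,A(a+a'),\qquad \pm\Pi .
\]
The first gives $(a)$ and the third gives $(c)$. The second gives an element of $J$ whose twist has, as the coefficient of $\sigma^2$, a non-zero linear combination of the $A_{ij}$. Twisting commutes with the adjoint action. Taking brackets with $s\ell_n$ and then with $B_{12}$, we obtain $(b)$.

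Let $L=SKO$. By \eqref{eq:ell} we have $\ell(Y)=\Theta\nabla$. So, by Theorem~\ref{th:crit}$(b)$, the vectors of degree $0$ in the $L$-submodule generated by $\Theta\nabla(\delta\otimes1)$ lie in $\delta\otimes J$.

Put $y_\xi=-\nabla(te^\xi)$. The coefficients of $X(y_\xi)$ lie in $L$, and $\p_t(y_\xi)=\nu(\xi)e^\xi$. Apply \eqref{eq:twist} with $y=y_\xi$, $\epsilon=\nu(\xi)$ and $w=\nabla(\delta\otimes1)$, so that $w(p)=\nu(p)$. We have $\nu(\xi)\nu(p-\xi)=\nu(\xi)\bigl(\nu(p)-\omega(\xi,p)\bigr)$. Hence the component of degree $1$ of \eqref{eq:twist} is
\[
w_0-2\sigma\,\nu(\xi)\,r(\xi)\,\omega(\xi,p),
\]
where $w_0$ does not depend on $\sigma$.

To this vector apply either $Y(e^\eta)$, which twisting leaves unchanged, or $X(y_\eta)+\sigma\nu(\eta)e^\eta$. Then take the component of degree $0$. We get the twists of two polynomials with coefficients in $J$. They have degrees $1$ and $2$ in $\sigma$, and the cubic parts of their leading coefficients are
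\[
\pm2\,\Pi\,A(a')A(a),\qquad \pm2\,\Pi\,A(a).
\]
Now $(a)$ and $(b)$ follow as before. The operator $\nabla$ is polynomial in $\beta$, and the leading coefficients do not depend on $\beta$. So $u$ can be chosen polynomial in $\beta$.
\end{proof}

\begin{Proposition}\label{pr:odd}
If $L$ is $HO$, $SHO$, $KO$ or $SKO$ and $JV=0$, then $\mu\in\cS(L)$.
\end{Proposition}

\begin{proof}
For $SHO$ this is Lemma~\ref{le:shape}.

Let $L$ be $HO$ or $SKO$. By Lemma~\ref{le:shape}, some weight $\mu+\sigma\chi$ lies in $\cS(L)$. By Proposition~\ref{pr:suff}, $J$ kills the corresponding module. If a product of two $A$'s acts non-trivially on $V$, then $\sigma=0$ by Lemma~\ref{le:twist}$(a)$, and we are done.

Assume that all such products act by zero. For distinct $i,j,k$ with $j<k$, the relations \eqref{eq:pn} give
\[
0=A_{ik}A_{ij}B_{ij}B_{ik}v=(\la_i-\la_j-1)(\la_i-\la_k)\,v .
\]
Let $d_1=\la_{i}-\la_{j}$ and $d_2=\la_{j}-\la_{k}$ for an increasing triple $i<j<k$. The three equations attached to this triple are
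\[
(d_1-1)(d_1+d_2)=(d_1+1)d_2=(d_1+d_2+1)d_2=0 .
\]
They force $d_2=0$ and $d_1\in\{0,1\}$. So $\mu$ is the restriction of $(k,0^{n-1};0)$ plus $\sigma\chi$, where $k\in\{0,1\}$ if $n\ge3$, and $k\in\CC$ if $n=2$.

Let $k=0$. For $SKO$ all values of $\sigma$ occur in the list, by \eqref{eq:c}. For $HO$ the list contains $\sigma=0,1,2$, and Lemma~\ref{le:twist}$(c)$ excludes all others.

Let $k\ne0$. The weights $(1,(1-k)^{n-1};k)$ and $(k+2,2^{n-1};-k-2)$ lie in $\cS(KO)$. Their restrictions correspond to
\[
\begin{aligned}
\sigma_1&=1-k, &\quad \sigma_2&=2 &&\text{for }HO,\\
\sigma_1&=k+n\beta(1-k), &\quad \sigma_2&=2n\beta-k-2 &&\text{for }SKO.
\end{aligned}
\]
Take $u$ from Lemma~\ref{le:twist}$(b)$. The coefficient of $v$ in $uv$ is a quadratic polynomial in $\sigma$ with leading coefficient $k$. It depends polynomially on $k$ and $\beta$, and it vanishes at $\sigma_1$ and $\sigma_2$. These two roots are distinct for generic admissible values of the parameters. So the polynomial is $k(\sigma-\sigma_1)(\sigma-\sigma_2)$ for all admissible values, and $\mu\in\cS(L)$.

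Finally let $L=KO$. The elements of $J$ that we used for $HO$ came from loops and from brackets with $\mathfrak p(n)$. The symbols for $KO$ are the same, so $\la\in\cS(HO)$. Hence $(\la;c_0)\in\cS(KO)$ for some $c_0$. Apply \eqref{eq:twist} with $y=t\epsilon e^\xi$ and $w=\delta\otimes1$, and take the component of degree $0$. It is the twist of a polynomial with coefficients in $J$. It is linear in $\sigma$, and the coefficient of $\sigma$ is $2\epsilon\,(r(\xi)-\nu(\xi))$. So either $c=c_0$, or $r(\xi)$ acts on $V$ as $\nu(\xi)$. In the second case $\la=(1^n)$, and $\mu$ is of the form \eqref{eq:c}.
\end{proof}

This completes the proof of Theorem~\ref{th:list}. For the exceptional superalgebras we have not computed the ideal $J$, so the case of infinite-dimensional $V$ is not finished there. For $E(5,10)$ we expect the converse of Corollary~\ref{co:E}$(b)$ to hold.

\begin{Conjecture}
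For $E(5,10)$, every primitive ideal of $U(s\ell_5)$ that contains $J$ contains the common annihilator of the modules \eqref{eq:KR}.
\end{Conjecture}

\end{document}
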